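\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\proj}{\operatorname{proj}}

\title{Superrigidity of total positivity in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ and $\B'$ be the real flag varieties of split semisimple groups $G$ and $G'$, where $G$ has no factor of rank one. We show that any map from a dense subset of a connected open set in $\B$ to $\B'$ that preserves positive quadruples of flags is induced by an algebraic homomorphism $G\to G'$. No continuity or equivariance is assumed. We also show that every isomorphism of Lusztig's partial order between connected open sets is algebraic. In particular, the abstract semigroup $U_{>0}$ determines $G$.
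\end{abstract}

\maketitle

\section*{Introduction}

Lusztig \cite{Lu} constructed the totally nonnegative part $\B_{\ge0}$ of a flag variety from a split group $G$, and Rietsch \cite{R} showed that the Bruhat decompositions cut it into cells. The topology of this decomposition is now well understood \cite{GKL,BH}, and opposition between its points has been studied in \cite{BK}. In this paper we go in the other direction, and recover the Bruhat decomposition and the group from positivity alone.

Following Fock and Goncharov \cite{FG}, Lusztig's construction singles out a class of positive tuples of flags. Call a map between sets of flags \emph{positive} if it preserves positive quadruples. Positive maps defined on the circle, the flag variety of $PGL_2$, are very flexible. They include the boundary maps of all Hitchin representations \cite{FG,La}. Our main result, Theorem \ref{main}, is that this flexibility occurs only in rank one. If $G$ has no factor of rank one, then a positive map from a connected open subset of $\B$, however small, to the flag variety of any split group $G'$ comes from an algebraic homomorphism $G\to G'$. It is enough for the map to be defined on a dense subset, and no regularity is required.

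The second result, Theorem \ref{order}, concerns the partial order that the semigroup $U_{>0}$ defines on a big cell. Every order isomorphism between connected open sets comes from an isomorphism of algebraic groups. This is the counterpart for total positivity of the theorem of Alexandrov and Zeeman \cite{A,Z} that causality determines the Lorentz group.

The closest earlier results known to us are the extension of the latter theorem to Shilov boundaries by Kaneyuki \cite{Ka}, and the rigidity theorems for contact and multicontact maps of flag varieties, in the smooth case \cite{Y,CDKR} and for Sobolev maps in type $A$ \cite{KMX}. These concern transformations of a single space. The last step of our proof, Proposition \ref{local}, is a local form of Tits's rigidity argument for spherical buildings \cite[4.1.1]{T}. We treat only Lusztig's positivity, and leave open the case of the other positive structures of Guichard and Wienhard \cite{GW}.

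The idea of the proof is as follows. A big cell carries $2^{\operatorname{rk}G}$ Lusztig orders, and a positive map is locally monotone for all of them at once. This forces each simple root of $G'$ to follow a single simple root of $G$, somewhat as in Arrow's theorem on dictators. Next, a chain of flags can run all the way around a projective line in $\B$ and return to its starting point. The image of that point is then trapped between a translate of $\B_{\ge0}$ and a nonpositive part, and a lemma from \cite{R} shows that these have only one common point. Thus inequalities become incidence relations. The incidence relations make the map equivariant for the non-simple root subgroups, whose conjugates span the Lie algebra of $G$.

\section*{Preliminaries}

Let $G$ be a connected semisimple group of adjoint type, split over $\R$, with pinning $(T,B^+,B^-,x_i,y_i;i\in I)$, simple roots $\alpha_i$, Weyl group $W$ and Lie algebra $\g$. Varieties are identified with their real points. The elements of the flag variety $\B$ are called flags, and $g\cdot B=gBg^{-1}$. Let $U$ and $U^-$ be the unipotent radicals of $B^+$ and $B^-$. The flags opposite to $B^+$ form the big cell $U\cdot B^-$. A second such group is denoted by $G'$, and the objects attached to it carry a prime.

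For $J\subset I$ let $L_J$ be the standard Levi subgroup, $w_J$ the longest element of its Weyl group, and $\pi_J:U\to U_J=U\cap L_J$ the natural homomorphism. Put $w_0=w_I$. Define $\chi_i:U\to\R$ by $\pi_{\{i\}}(u)=x_i(\chi_i(u))$. For $t>0$ let $\delta_t\in T$ be the element with $\alpha_i(\delta_t)=t$ for all $i$.

\subsection*{Total positivity in $U$}
We recall some facts from \cite[\S\S2, 4, 5]{Lu}. The semigroup $U_{\ge0}$ generated by the $x_i(a)$, $a\ge0$, is closed in $U$. It is the disjoint union of the cells
\[
U(w)=\{x_{i_1}(a_1)\cdots x_{i_k}(a_k)\mid a_1,\dots,a_k>0\}=U_{\ge0}\cap B^-\dot wB^-,
\]
where $w=s_{i_1}\cdots s_{i_k}$ is any reduced expression. The cell $U_{>0}=U(w_0)$ is open in $U$ and dense in $U_{\ge0}$. We have $U(w)U(v)=U(w*v)$, where $w*v$ is the greatest element of $\{wv_1\mid v_1\le v\}$. If $e_i\in\g$ is the derivative of $x_i$ and $e=\sum e_i$, then $e(t)=\exp(te)$ lies in $U_{>0}$ for $t>0$.

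For $u\in U_{\ge0}$, the number $\chi_i(u)$ is the sum of the parameters of the factors $x_i$ of $u$. Hence $u\in U_J$ if $\chi_i(u)=0$ for all $i\notin J$. For the same reason,
\begin{equation}\label{small}
\{u\in U_{\ge0}\mid \chi_i(u)\le c\text{ for all }i\}\ \text{ is compact and shrinks to $1$ as $c\to0$.}
\end{equation}

For $\ep\in\{\pm1\}^I$ let $t_\ep\in T$ be given by $\alpha_i(t_\ep)=\ep_i$, and put $U^\ep_{>0}=t_\ep U_{>0}t_\ep$. These sets are disjoint, since $\chi_i$ has sign $\ep_i$ on $U^\ep_{>0}$. Write $u<_\ep v$ if $u^{-1}v\in U^\ep_{>0}$, and $\le_\ep$ for the closure of this relation. Then $u<_\ep v$ is equivalent to $v<_{-\ep}u$. When all signs are $+1$ we drop the subscript, and call $<$ \emph{Lusztig's order}. By \eqref{small}, closed intervals are compact, and the open intervals from $ue(-t)$ to $ue(t)$ form a basis of neighbourhoods of $u$.

\subsection*{Total positivity in $\B$}
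Define $U^-_{\ge0}$ and $U^-_{>0}$ in the same way, using the $y_i$. The set $\B_{\ge0}$ is the closure of $\B_{>0}=U_{>0}\cdot B^-=U^-_{>0}\cdot B^+$, see \cite[8.7]{Lu}. We need the inclusion
\begin{equation}\label{push}
U_{>0}\cdot\B_{\ge0}\subset U^-_{\ge0}\cdot B^+ .
\end{equation}
To see it, let $F\in\B_{\ge0}$. By \cite[Lemma 2]{R}, with $B^+$ and $B^-$ interchanged, there is a $w$ such that $U(w)\cdot F$ consists of nonnegative flags opposite to $B^-$. These lie in $U^-_{\ge0}\cdot B^+$. Now use $U_{>0}\subset U_{\ge0}U(w)$ and $U_{\ge0}U^-_{\ge0}\subset U^-_{\ge0}B^+$, see \cite[2.3]{Lu}.

A triple or quadruple of flags is \emph{positive} if it is conjugate under $G$ to
\[
(B^+,u_1\cdot B^-,\dots,u_n\cdot B^-)\quad\text{with }u_1<\dots<u_n\qquad(n=2,3).
\]
Positivity is invariant under cyclic permutations \cite[Theorem 1.2]{FG}. Since $B^+=UT$, a tuple $(B^+,u_1\cdot B^-,\dots,u_n\cdot B^-)$ is positive precisely when $u_1<_\ep\dots<_\ep u_n$ for some $\ep$. A positive triple has trivial stabilizer in $G$, because an element of $T$ commuting with an element of $U_{>0}$ is killed by every $\alpha_i$.

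A map from a subset of $\B$ to $\B'$ is \emph{positive} if it takes positive quadruples to positive quadruples.

\subsection*{Residues and projections}
The \emph{$J$-residue} through $g\cdot B^-$ is $gL_J\cdot B^-$. It is a copy of the flag variety of $L_J$, and the $J$-residues partition $\B$. The one through $u\cdot B^-$, $u\in U$, meets the big cell in $uU_J\cdot B^-$. The set $L_J\cdot B^+$ is a $J^*$-residue, where $*$ is the involution of $I$ given by $-w_0$. An $\{i\}$-residue is a projective line, called an \emph{$i$-panel}. There is a continuous retraction
\[
p_J:UL_J\cdot B^-\to L_J\cdot B^-,\qquad ul\cdot B^-\mapsto\pi_J(u)l\cdot B^-,
\]
and its domain is open in $\B$.

Suppose a residue $\RR$ contains a flag opposite to $X$. Let $P$ be the parabolic subgroup stabilizing $\RR$, with unipotent radical $U_P$. The \emph{projection} of $X$ to $\RR$ is the flag $\proj_\RR X=(X\cap P)U_P$. Thus
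\begin{equation}\label{proj}
\proj_{L_J\cdot B^-}B^+=\dot w_J\cdot B^-,\qquad
\proj_{L_J\cdot B^+}(u\cdot B^-)=\pi_J(u)\dot w_J\cdot B^+ ,
\end{equation}
and the second flag determines $\pi_J(u)$. If $\RR$ is a panel, the projection is its only point not opposite to $X$. For $x<a$ in $U$ we can write $x^{-1}a=ux_i(t)$ with $u\in U(w_0s_i)$ and $t>0$. Taking $y=xu$ shows that
\begin{equation}\label{between}
\begin{gathered}
\text{the projection of $x\cdot B^-$ to the $i$-panel through $a\cdot B^-$}\\
\text{is $y\cdot B^-$, where $x\le y\le a$ and $x\not<y$.}
\end{gathered}
\end{equation}

\subsection*{Key Example}
Call a homomorphism $\psi:\g\to\g'$ \emph{principal} if $\psi(e)$ is a regular nilpotent element. Such a homomorphism gives a positive map, as follows.

Complete $e$ to the standard principal $\mathfrak{sl}_2$-triple. Principal triples in $\g'$ are conjugate under the adjoint group $G'$, so we may assume that $\psi$ takes this triple to the standard one. Then $\psi$ respects the gradings by height. So it maps $\operatorname{Lie}T$ to $\operatorname{Lie}T'$, and $\psi(e_i)$ is a combination of the $e'_j$. If $e'_j$ occurs in it, then $\alpha'_j\circ\psi=\alpha_i$. Since $\psi(e)=e'$, there is therefore a partition $I'=\bigsqcup_{i\in I}J_i$, with empty parts allowed, such that
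\[
\psi(e_i)=\sum_{j\in J_i}e'_j .
\]
In particular $\psi$ integrates to a homomorphism $\psi:G\to G'$ of the adjoint groups, which we also call principal. It takes $U_{\ge0}$ into $U'_{\ge0}$, by the Trotter product formula. For $B\in\B$, the group $\psi(B)$ contains a regular unipotent element, so it lies in a unique flag $f_\psi(B)\in\B'$. The map $f_\psi$ is equivariant and takes $B^\pm$ to $B'^\pm$, so it preserves opposition. Hence $\psi(U_{>0})\subset U'_{>0}$, and $f_\psi$ is positive.

By Dynkin's classification \cite{D}, if $G'$ is simple, then a proper image of rank at least two is of one of the types
\[
B_n\subset A_{2n},\quad C_n\subset A_{2n-1},\quad B_n\subset D_{n+1},\quad F_4\subset E_6,\quad G_2\subset B_3,\,D_4,\,A_6 .
\]
We shall prove that, if $G$ has no factor of rank one, the maps $f_\psi$ are the only positive maps, even locally.

\section*{Proof of Superrigidity}

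Let $\Omega\subset\B$ be open and nonempty. Measure always means Lebesgue measure in local coordinates.

\begin{lemma}\label{extend}
A positive map $f:\Lambda\to\B'$ on a dense subset $\Lambda\subset\Omega$ extends to a positive map on $\Omega$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of the graph of $f$ in $\Omega\times\B'$. It projects onto $\Omega$, as $\B'$ is compact. So it suffices to show that if $(F_k,F'_k)\in\Gamma$ for $0\le k\le3$ and $(F_0,\dots,F_3)$ is positive, then $(F'_0,\dots,F'_3)$ is positive. We use induction on the number of these pairs that are not in the graph of $f$.

After a cyclic permutation, $(F_2,F_2')$ is such a pair. We may assume $F_0=B^+$, $F'_0=B'^+$ and $F_k=u_k\cdot B^-$ with $u_1<u_2<u_3$. Choose $p$, $q$ and a sequence $v_n\to u_2$, all representing flags of $\Lambda$, such that $u_1<p<v_n<q<u_3$ and $f(v_n\cdot B^-)\to F'_2$. The induction hypothesis applies to $F_0$ together with any three consecutive terms of this chain. So the corresponding flags in $\B'$ are represented by a chain
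\[
u'_1<_\eta p'<_\eta v'_n<_\eta q'<_\eta u'_3 ,
\]
where $\eta$ is determined by $u_1'$ and $p'$. Closed intervals are compact, so $F_2'=u'_2\cdot B'^-$ with $p'\le_\eta u'_2\le_\eta q'$. Hence $u'_1<_\eta u'_2<_\eta u'_3$.
\end{proof}

From now until the end of Lemma \ref{cont}, let $f:\Omega\to\B'$ be a positive map. Two opposite flags $A,B\in\Omega$ are the first two entries of a positive quadruple in $\Omega$, so $f(A)$ and $f(B)$ are opposite. Acting by $G$ and $G'$ we can arrange that
\[
(A,B)=(B^+,B^-),\qquad (f(A),f(B))=(B'^+,B'^-).
\]
We call this a \emph{chart at $(A,B)$}. In a chart we define $\phi:O\to U'$ on the open set $O=\{u\in U\mid u\cdot B^-\in\Omega\}$, and functions $h_j$ for $j\in I'$, by
\[
f(u\cdot B^-)=\phi(u)\cdot B'^-,\qquad h_j=\chi'_j\circ\phi .
\]
Then $\phi(1)=1$, and positivity of $f$ gives, for $u,v,w\in O$,
\begin{equation}\label{chain}
u<_\ep v<_\ep w\quad\Longrightarrow\quad \phi(u)<_\eta\phi(v)<_\eta\phi(w)\ \text{ for some }\eta .
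\end{equation}
We remain free to change the chart by elements of $T$ and $T'$.

\begin{lemma}\label{signs}
After changing the chart by an element of $T'$, there are an open neighbourhood $O_1\subset O$ of $1$ and a partition $I'=\bigsqcup_{i\in I}J_i$ such that, for $u,v\in O_1$ and every $\ep$,
\[
u<_\ep v\quad\Longrightarrow\quad\phi(u)<_{\eta(\ep)}\phi(v),\qquad\text{where $\eta(\ep)_j=\ep_i$ for $j\in J_i$.}
\]
\end{lemma}

\begin{proof}
For each $\ep$ choose $p_\ep<_\ep q_\ep<_\ep1$ in $O$, and define $\eta(\ep)$ by $\phi(p_\ep)<_{\eta(\ep)}\phi(q_\ep)$. Let $O_1$ be the set of $u\in O$ with $q_\ep<_\ep u$ for all $\ep$. If $u<_\ep v$ in $O_1$, then \eqref{chain}, applied to $(p_\ep,q_\ep,u)$ and to $(q_\ep,u,v)$, gives $\phi(u)<_{\eta(\ep)}\phi(v)$. Interchanging $u$ and $v$ shows that $\eta(-\ep)=-\eta(\ep)$.

Fix $j\in I'$ and let $E=\{\ep\mid\eta(\ep)_j=1\}$. This set contains exactly half of all sign vectors. We claim that some coordinate $\ep_i$ is constant on $E$.

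Suppose not, and let $S$ be the open semigroup generated by the $U^\ep_{>0}$ with $\ep\in E$. Its closure is a semigroup containing $x_i(a)$ for all $i$ and all real $a$, so $S$ is dense in $U$. Therefore $S$ meets $S^{-1}$, and $1=a_1\cdots a_m$ with $m\ge1$ and each $a_k$ in some $U^\ep_{>0}$, $\ep\in E$. After conjugating the $a_k$ by $\delta_t$ with $t$ small, all the partial products $a_1\cdots a_k$ lie in $O_1$. Then $h_j$ increases strictly along a sequence that starts and ends at $1$, which is absurd.

So $\eta(\ep)_j=\pm\ep_i$, with $i$ and the sign depending only on $j$. An element of $T'$ makes all these signs positive.
\end{proof}

Let $D\subset\Omega$ be the set of points where $f$ is discontinuous. The $h_j$ are increasing on $O_1$ for Lusztig's order, so for $u\in O_1$ we can define
\[
h_j^\pm(u)=\lim_{t\downarrow0}h_j(ue(\pm t)).
\]

\begin{lemma}\label{jumps}
Let $u\in O_1$.
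\begin{enumerate}
\item $h_j(v)\to h_j^+(u)$ as $v\to u$ with $v>u$, and $h_j(v)\to h_j^-(u)$ as $v\to u$ with $v<u$.
\item $\phi$ is continuous at $u$ if and only if $h_j^+(u)=h_j^-(u)$ for all $j$.
\item $D$ has measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $t>0$, every $v>u$ close to $u$ satisfies $ue(s)<v<ue(t)$ for some $s>0$. The other case is similar.

(2) The condition is clearly necessary. If it holds, consider $v$ with $ue(-t)<v<ue(t)$. Then $\phi(ue(-t))^{-1}\phi(v)$ lies in $U'_{>0}$, and its value under $\chi'_j$ is at most $h_j(ue(t))-h_j(ue(-t))$. By \eqref{small} it tends to $1$ as $t\to0$, uniformly in $v$. This applies to $v=u$ as well, so $\phi(u)^{-1}\phi(v)\to1$ as $v\to u$.

(3) A monotone function of one variable has countably many jumps. By (2), each curve $t\mapsto ue(t)$ therefore contains only countably many points of $O_1$ at which $\phi$ is discontinuous. As $D$ is a Borel set, Fubini's theorem shows that it has measure zero near $B$. Every $B\in\Omega$ has an opposite flag $A\in\Omega$, so (3) follows.
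\end{proof}

Our problem is local. We therefore fix one chart and \emph{replace $\Omega$ by $O_1\cdot B^-$}. From now on $(J_i)$ is the partition belonging to this chart. The next two lemmas are proved in this chart.

\begin{lemma}\label{panels}
Let $u$ and $v=ux_i(t)$, with $t>0$, be points of continuity of $\phi$ in $O_1$. Then $\phi(u)^{-1}\phi(v)\in U'_{\ge0}\cap U'_{J_i}$. Consequently, for each $i$-panel $\PP$, the set $f(\PP\cap\Omega\smallsetminus D)$ lies in a single $J_i$-residue.
\end{lemma}

\begin{proof}
For every $\ep$ with $\ep_i=1$, the point $v$ is a limit of points $v_n>_\ep u$. Hence $\phi(u)\le_{\eta(\ep)}\phi(v)$. Taking all $\ep_k=1$ shows that $\phi(u)^{-1}\phi(v)\in U'_{\ge0}$. Taking $\ep_k=-1$ for $k\ne i$ then shows that $\chi'_j$ vanishes on this element for $j\notin J_i$.
\end{proof}

At this stage $f$ might still be constant on many panels. Call an $i$-panel \emph{active} if it contains distinct flags $Y_1,Y_2\in\Omega\smallsetminus D$ such that $(f(Y_1),f(Y_2))$ is conjugate to $(B'^-,\dot w_{J_i}\cdot B'^-)$. Call a flag $A\in\Omega\smallsetminus D$ \emph{good} if every panel through $A$ is active and meets $D$ in a set of one-dimensional measure zero.

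\begin{lemma}\label{good}
Every nonempty open subset of $\Omega$ contains a set of good flags of positive measure.
\end{lemma}

\begin{proof}
Let $j\in J_i$. We first claim that any nonempty open $V\subset O_1$ contains points of continuity $u$ and $ux_i(t)$, $t>0$, with $h_j(u)<h_j(ux_i(t))$. Take a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$. By Lemma \ref{jumps}(3) we can choose a small $t>0$ and $a\in V$ such that all the elements $ax_{i_1}(t)\cdots x_{i_k}(t)$, $0\le k\le N$, are points of continuity in $V$. The total increment of $h_j$ along this sequence is positive by Lemma \ref{signs}. By Lemma \ref{panels}, only steps with $i_k=i$ contribute to it. This proves the claim.

Now let $w_{J_i}=s_{j_1}\cdots s_{j_m}$ be a reduced expression. We construct nonempty open sets $V=V_0\supset\dots\supset V_m$ and numbers $0=t_0<\dots<t_m$ such that $V_kx_i(t_k)\subset O_1$ and
\[
h_{j_k}(ux_i(t_{k-1}))<h_{j_k}(ux_i(t_k))\qquad\text{for }u\in V_k .
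\]
Given $V_{k-1}$, the claim applied to $V_{k-1}x_i(t_{k-1})$ provides $t_k$ and one $u\in V_{k-1}$ satisfying this inequality. Both arguments are points of continuity, so the inequality persists on a neighbourhood $V_k$ of $u$.

For almost every $u\in V_m$, all the $ux_i(t_k)$ are points of continuity. Then $\phi(u)^{-1}\phi(ux_i(t_m))$ is a product of $m$ elements of $U'_{\ge0}\cap U'_{J_i}$, and $\chi'_{j_k}$ is positive on the $k$-th. So the product lies in $U'(w_{J_i})$, and the $i$-panel through $u\cdot B^-$ is active. (If $J_i$ is empty, any panel with two points of continuity is active.)

Apply this to each $i$ in turn, shrinking the open set each time. Finally, by Fubini's theorem almost every panel meets $D$ in a set of measure zero.
\end{proof}

The next lemma is the one that turns inequalities into an equality. Let $\tau=t_{(-1,\dots,-1)}$ and put $\B_{\le0}=\tau\cdot\B_{\ge0}$. This is the closure of $(U_{\ge0})^{-1}\cdot B^-$.

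\begin{lemma}\label{squeeze}
If $b\in U_{>0}$, then $\B_{\le0}\cap b\cdot\B_{\ge0}=\{B^+\}$.
\end{lemma}

\begin{proof}
Both sets contain $B^+$. Write $b=cd$ with $c,d\in U_{>0}$, and let $F$ lie in the intersection. By \eqref{push}, $c^{-1}\cdot F\in d\cdot\B_{\ge0}\subset U^-_{\ge0}\cdot B^+$. Since $\tau c^{-1}\tau\in U_{>0}$, the same inclusion gives $c^{-1}\cdot F\in\tau U^-_{\ge0}\tau\cdot B^+$. But $U^-_{\ge0}\cap\tau U^-_{\ge0}\tau=\{1\}$. So $F=c\cdot B^+=B^+$.
\end{proof}

\begin{lemma}\label{commute}
Let $\PP$ be an active $i$-panel, with $Y_1,Y_2$ as in the definition, and let $\RR$ be the $J_i$-residue through $f(Y_1)$. Let $X\in\Omega$ be opposite to $Y_1$ and $Y_2$. If $Y=\proj_\PP X$ lies in $\Omega\smallsetminus D$, then $f(Y)=\proj_\RR f(X)$.
\end{lemma}

\begin{proof}
Put $J=J_i$ and use a chart at $(X,Y_1)$, adjusted by $T$ so that $Y_2=x_i(1)\cdot B^-$. Then $\RR=L'_J\cdot B'^-$, and $x_i(t)\cdot B^-$ tends to $Y$ both as $t\to+\infty$ and as $t\to-\infty$. The element $b=\phi(x_i(1))$ lies in $B'^-\dot w_JB'^-$.

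For a sequence $a_n\to1$ in $U_{>0}$ put
\[
u_n=x_i(-n)a_n^{-1},\qquad v_n=x_i(1)a_n,\qquad z_n=v_nx_i(n)a_n .
\]
Then $u_n<1<v_n<z_n$ and $v_n\cdot B^-\to Y_2$. If $a_n\to1$ fast enough, then $u_n\cdot B^-$ and $z_n\cdot B^-$ both tend to $Y$. So these flags lie in $\Omega$ for large $n$. By \eqref{chain}, after passing to a subsequence and adjusting the chart by $T'$,
\[
\phi(u_n)<1<\phi(v_n)<\phi(z_n).
\]
Continuity at $Y_2$ gives $\phi(v_n)\to b$. Hence $b\in U'(w_J)$, which is the totally positive part of $U'_J$.

We have $f(Y)\in\RR$ by Lemma \ref{panels}. Applying the retraction $p_J$ and using continuity at $Y$, we obtain
\[
f(Y)=\lim\pi_J(\phi(u_n))\cdot B'^-=\lim\pi_J(\phi(z_n))\cdot B'^- .
\]
The homomorphism $\pi_J$ preserves nonnegativity. Regard $\RR$ as the flag variety of $L'_J$. The first limit then lies in $\RR_{\le0}$, and the second lies in $b\cdot\RR_{\ge0}$. By Lemma \ref{squeeze} for the adjoint group of $L'_J$, we get $f(Y)=\dot w_J\cdot B'^-$. This is $\proj_\RR f(X)$ by \eqref{proj}.
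\end{proof}

\emph{For the rest of the paper, $G$ has no simple factor of rank one.} This assumption enters only through the following lemma. Let $\mathfrak n_A$ be the Lie algebra of the unipotent radical of $A\in\B$.

\begin{lemma}\label{span}
If $\mathcal A\subset\B$ has positive measure, then the subspaces $[\mathfrak n_A,\mathfrak n_A]$, $A\in\mathcal A$, span $\g$.
\end{lemma}

\begin{proof}
The set $\mathcal A$ is Zariski dense, so the span does not change if $A$ runs over all of $\B$. It is therefore an ideal. It meets every simple factor of $\g$, since every factor has a positive root that is not simple.
\end{proof}

\begin{lemma}\label{cont}
The map $f$ is continuous on $\Omega$. For each $B\in\Omega$ there is a set $\mathcal A\subset\Omega$ of positive measure, consisting of flags opposite to $B$, with the following property.
\begin{itemize}
\item[$(*)$] Let $A\in\mathcal A$, let $\PP$ be the $i$-panel through $A$, and let $\RR$ be the $J_i$-residue through $f(A)$. Then for all $X$ near $B$ we have $\proj_\PP X\in\Omega$ and $f(\proj_\PP X)=\proj_\RR f(X)$.
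\end{itemize}
\end{lemma}

\begin{proof}
Let $B\in\Omega$. Consider the flags $A\in\Omega$ opposite to $B$ such that the projections of $B$ to all panels through $A$ lie in $\Omega$. They form an open set, which is nonempty by \eqref{small} and \eqref{between}. By Lemma \ref{good} it contains a set $\mathcal A$ of good flags of positive measure.

Take a chart at $(A,B)$, where $A\in\mathcal A$. The points of continuity of the panel $L_{\{i\}}\cdot B^+$ are mapped into $L'_{K_i}\cdot B'^+$, where $K_i=(J_{i^*})^*$. The sets $K_i$ form a partition of $I'$. The projection of $u\cdot B^-$ to this panel is $x_i(\chi_i(u))\dot s_i\cdot B^+$. Since $A$ is good, there are an open neighbourhood $O_2$ of $1$ and a null set $Z\subset\R$ such that Lemma \ref{commute} applies to $X=u\cdot B^-$ whenever $u\in O_2$ and $\chi_i(u)\notin Z$. By \eqref{proj}, for such $u$ the element $\pi_{K_i}\phi(u)$ depends only on $\chi_i(u)$. We shrink $O_2$ and adjust the chart so that Lemma \ref{jumps} holds on $O_2$.

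Let $z\in[U,U]$, and suppose that $u$ and $zu$ lie in $O_2$. All $\chi_i$ vanish on $z$. So $h_j(zv)=h_j(v)$ for all $j\in I'$ and for a dense set of $v$ near $u$. Left translation preserves Lusztig's order, so Lemma \ref{jumps}(1) gives $h_j^\pm(zu)=h_j^\pm(u)$. By Lemma \ref{jumps}(2), $\phi$ is continuous at $zu$ exactly when it is continuous at $u$. Thus, near $B$, the set $D$ is invariant under $\exp\xi$ for small $\xi\in[\mathfrak n_A,\mathfrak n_A]$.

By Lemma \ref{span} there is a basis $\xi_1,\dots,\xi_d$ of $\g$ with each $\xi_k$ in some $[\mathfrak n_A,\mathfrak n_A]$, $A\in\mathcal A$. If $B$ were in $D$, then so would be $\exp(t_1\xi_1)\cdots\exp(t_d\xi_d)\cdot B$ for all small $t_k$. These flags fill a neighbourhood of $B$, contradicting Lemma \ref{jumps}(3). As $B$ was arbitrary, $D$ is empty. The identity in $(*)$ holds for a dense set of $X$ near $B$, and hence for all of them by continuity.
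\end{proof}

A homomorphism $\psi:\g\to\g'$ integrates to the simply connected algebraic cover of $G$. Call a morphism $\B\to\B'$ \emph{homogeneous} if it is equivariant for some such $\psi$. The following criterion will be used for both theorems. In it $f$ need not be positive. Charts are defined as before, with $\phi$ defined near $1$.

\begin{proposition}\label{local}
Let $f:\Omega\to\B'$ be continuous, let $I'=\bigsqcup_{i\in I}J_i$, and let $B\in\Omega$. Let $\mathcal A\subset\Omega$ be a set of positive measure such that each $A\in\mathcal A$ is opposite to $B$ and $f(A)$ is opposite to $f(B)$. Assume that $(*)$ holds, and that
\begin{enumerate}
\item for each $i$-panel $\PP$, the set $f(\PP\cap\Omega)$ lies in a $J_i$-residue;
\item in a chart at $(A,B)$, $A\in\mathcal A$, no $h_j$ is constant near $1$;
\item the image of every neighbourhood of $B$ contains a positive triple.
\end{enumerate}
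Then $f$ agrees near $B$ with a homogeneous morphism.
\end{proposition}

\begin{proof}
Take a chart at $(A,B)$, $A\in\mathcal A$, and put $K_i=(J_{i^*})^*$. By (1), $(*)$ and \eqref{proj}, for $u$ near $1$ and small $t$,
\[
\phi(ux_i(t))\in\phi(u)U'_{J_i},\qquad\text{and}\qquad\text{$\pi_{K_i}\phi(u)$ depends only on $\chi_i(u)$.}
\]
If $j\in K_i\smallsetminus J_i$, then $h_j(u)$ depends only on $\chi_i(u)$ and is unchanged by $u\mapsto ux_i(t)$. So $h_j$ is constant near $1$, contrary to (2). Since $(K_i)$ and $(J_i)$ are both partitions of $I'$, it follows that $K_i=J_i$. Therefore
\[
\phi(u)^{-1}\phi(ux_i(t))=\pi_{J_i}(\phi(u))^{-1}\,\pi_{J_i}(\phi(ux_i(t))),
\]
and the right-hand side depends only on $\chi_i(u)$ and $t$.

Let $z\in[U,U]$ be small. By the last formula, $\phi(zu)\phi(u)^{-1}$ does not change when $u$ is replaced by $ux_i(t)$. Fix a small $s>0$. Every $u$ close enough to $1$ is the product of $e(s)^{-1}$ and $e(s)u\in U_{>0}$, and hence of $2\ell(w_0)$ factors $x_i(t)$ with $|t|\le2s$. Consequently
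\[
\phi(zu)=\phi(z)\phi(u)\qquad\text{for all $z\in[U,U]$ and $u\in U$ near $1$.}
\]

Choose a basis $\xi_1,\dots,\xi_d$ of $\g$ from the spaces $[\mathfrak n_A,\mathfrak n_A]$, $A\in\mathcal A$, by Lemma \ref{span}. We have found continuous maps $\rho_k$ with values in $G'$ such that $f(\exp(t\xi_k)\cdot X)=\rho_k(t)\cdot f(X)$ for $t$ near $0$ and $X$ near $B$. Define $\rho$ near $1\in G$ by
\[
\rho\bigl(\exp(t_1\xi_1)\cdots\exp(t_d\xi_d)\bigr)=\rho_1(t_1)\cdots\rho_d(t_d).
\]
Then $\rho$ is continuous, and $f(g\cdot X)=\rho(g)\cdot f(X)$ for $g$ near $1$ and $X$ near $B$. For $g_1,g_2$ near $1$, the elements $\rho(g_1g_2)$ and $\rho(g_1)\rho(g_2)$ agree on the image of a neighbourhood of $B$. By (3) they are equal. So $\rho$ is a continuous local homomorphism of Lie groups, and comes from a homomorphism $\psi:\g\to\g'$. Since $\psi(\operatorname{Lie}B)\subset\operatorname{Lie}f(B)$, there is a homogeneous morphism for $\psi$ taking $B$ to $f(B)$. It agrees with $f$ near $B$.
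\end{proof}

\begin{theorem}\label{main}
Suppose $G$ has no simple factor of rank one, and let $\Lambda$ be a dense subset of a nonempty connected open set $\Omega\subset\B$. A map $f:\Lambda\to\B'$ is positive if and only if it is the restriction of $f_\psi$ for a principal homomorphism $\psi:G\to G'$.
\end{theorem}

\begin{proof}
The maps $f_\psi$ are positive by the Key Example. Conversely let $f$ be positive. By Lemma \ref{extend} we may assume $\Lambda=\Omega$. Each $B\in\Omega$ has a neighbourhood on which Lemmas \ref{panels} and \ref{cont} hold. They give continuity, $(*)$ and condition (1) of Proposition \ref{local}. Condition (2) follows from Lemma \ref{signs}. Condition (3) holds because every nonempty open set contains a positive quadruple.

So $f$ agrees with a homogeneous morphism near each point of $\Omega$. Two morphisms that agree on a nonempty open set are equal. Since $\Omega$ is connected, $f$ is the restriction of one homogeneous morphism, belonging to some $\psi$.

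In any chart $\psi$ maps $\operatorname{Lie}B^+$ into $\operatorname{Lie}B'^+$, and hence $\operatorname{Lie}U$ into $\operatorname{Lie}U'$. Thus $\phi(e(t))=\exp(t\psi(e))$. For small $t>0$, no $\chi'_j$ vanishes on this element. So $\psi(e)$ has a nonzero component in every simple root space, and is therefore regular. Hence $\psi$ is principal. By equivariance $f(B)$ contains $\psi(B)$, so $f=f_\psi$ on $\Omega$.
\end{proof}

\section*{Rigidity of Lusztig's Order}

We now retain only one of the orders $<_\ep$, on one big cell. Let $O\subset U$ and $O'\subset U'$ be nonempty connected open sets. An \emph{order isomorphism} is a bijection $\sigma:O\to O'$ such that $u<v$ if and only if $\sigma(u)<\sigma(v)$. For $x\le y$ define $w(x,y)\in W$ by $x^{-1}y\in U(w(x,y))$. The first step is to recover the cell decomposition from the order.

\begin{lemma}\label{cells}
An order isomorphism $\sigma$ is a homeomorphism and preserves $\le$. There is a bijection $\theta:I\to I'$ such that $w(x,y)=s_i$ implies $w(\sigma(x),\sigma(y))=s_{\theta(i)}$. The group $G'$ has no simple factor of rank one.
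\end{lemma}

\begin{proof}
Open intervals with endpoints in $O$ give a basis for the topology of $O$, and $\le$ is the closure of $<$. The same holds for $O'$, which proves the first statement.

Fix $y\in O$. For $x\le y$ in $O$, let $E(x)$ be the germ at $y$ of the set $\{z\mid y\le z,\ x<z\}$. Put $w=w(x,y)$. This set is the union of the cells $yU(v)$ with $w*v=w_0$, that is, with $v\ge w^{-1}w_0$. Each cell $yU(v)$ has $y$ in its closure. Therefore
\[
E(x_1)\subset E(x_2)\quad\Longleftrightarrow\quad w(x_1,y)\le w(x_2,y).
\]
Every element of $W$ occurs as some $w(x,y)$, and $\sigma$ carries the germs $E(x)$ to the corresponding germs at $\sigma(y)$. So there is an isomorphism of Bruhat orders $\theta_y:W\to W'$ with $w(\sigma(x),\sigma(y))=\theta_y(w(x,y))$.

It restricts to a bijection of the simple reflections. For fixed small $t>0$, the element $\sigma(yx_i(-t))^{-1}\sigma(y)\in U'(\theta_y(s_i))$ is continuous in $y$. So this bijection is locally constant in $y$, and hence constant. Finally, two distinct simple reflections commute exactly when only one element of length two lies above both. Thus the Dynkin diagram of $G'$, like that of $G$, has no isolated vertex.
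\end{proof}

\begin{theorem}\label{order}
Suppose $G$ has no simple factor of rank one. For every order isomorphism $\sigma:O\to O'$ there is an isomorphism of real algebraic groups $\psi:G\to G'$ such that $\sigma(u)\cdot B'^-=\psi(u\cdot B^-)$ for all $u\in O$.
\end{theorem}

\begin{proof}
Define $f$ on $\Omega=O\cdot B^-$ by $f(u\cdot B^-)=\sigma(u)\cdot B'^-$. We check the hypotheses of Proposition \ref{local} at $B=b\cdot B^-$, with $J_i=\{\theta(i)\}$. Let $\mathcal A$ be the set of flags $a\cdot B^-$ with $a>b$ and $a$ close to $b$.

Condition (1) follows from Lemma \ref{cells}. Conditions (2) and (3) hold because $f$ is an open map. For $(*)$, let $x$ be near $b$, and let $y$ be as in \eqref{between}. By \eqref{small} we have $y\in O$. Then $\sigma(x)\le\sigma(y)$ and $\sigma(x)\not<\sigma(y)$, so the corresponding flags are not opposite. Also $f(y\cdot B^-)$ lies on the $\theta(i)$-panel through $f(a\cdot B^-)$. So it is the projection of $f(x\cdot B^-)$ to that panel, and $(*)$ holds.

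As $\Omega$ is connected, $f$ is the restriction of a homogeneous morphism, for some $\psi:\g\to\g'$. By Lemma \ref{cells} the same argument applies to $f^{-1}$, and gives $\psi':\g'\to\g$. For $\xi\in\g$, the elements $\xi$ and $\psi'\psi(\xi)$ define the same vector field on $\B$, so they are equal. Likewise $\psi\psi'$ is the identity. Hence $\psi$ is an isomorphism, and it integrates to an isomorphism of the adjoint groups.
\end{proof}

\begin{corollary}
Suppose $G$ has no simple factor of rank one. Every order isomorphism $U_{>0}\to U'_{>0}$, and in particular every isomorphism of abstract semigroups, is the restriction of an isomorphism $G\to G'$ of the form
\[
x_i(a)\mapsto x'_{\theta(i)}(c_ia),
\]
where $\theta$ is an isomorphism of Dynkin diagrams and all $c_i>0$. Every order isomorphism $U\to U'$ is such a map followed by a left translation.
\end{corollary}

\begin{proof}
Let $\sigma$ be the given map and $\psi$ the isomorphism of Theorem \ref{order}. Call a sequence $u_n$ \emph{cofinal} if, for each $t>0$, we have $u_n>e(t)$ for large $n$. Conjugating by $\delta_t$ shows that any fixed element of $U$ is less than $e(t)$ for large $t$. So $\sigma$ preserves cofinal sequences.

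For a cofinal sequence, $u_n\cdot B^-$ eventually lies in $e(t)\cdot\B_{\ge0}=\delta_te(1)\cdot\B_{\ge0}$. By \eqref{push}, $e(1)\cdot\B_{\ge0}$ is a compact subset of $U^-\cdot B^+$, so these sets shrink to $B^+$ as $t\to\infty$. Thus $u_n\cdot B^-\to B^+$, and the same holds in $\B'$. It follows that $\psi(B^+)=B'^+$.

Write $\psi(B^-)=u_0\cdot B'^-$ with $u_0\in U'$, and put $\psi_0=u_0^{-1}\psi(\,\cdot\,)u_0$. Then $\sigma(u)=u_0\psi_0(u)$. The isomorphism $\psi_0$ takes $B^\pm$ to $B'^\pm$, so it has the stated form with $c_i\ne0$. The $c_i$ are positive because $\sigma$ is increasing. If $\sigma(U_{>0})=U'_{>0}$, then $u_0U'_{\ge0}=U'_{\ge0}$, which forces $u_0=1$.
\end{proof}

\begin{remarks}
(1) Suppose a subgroup $\Gamma\subset G$ preserves a dense subset $\Lambda\subset\B$, and $\rho:\Gamma\to G'$ admits an equivariant positive map $\Lambda\to\B'$. Then $\rho$ extends to a principal homomorphism of $G$. Indeed, with $\psi$ as in Theorem \ref{main}, the elements $\rho(\gamma)$ and $\psi(\gamma)$ agree on a positive triple. Here $\Gamma$ need not be a lattice.

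(2) A continuous map $\B\to\B'$ that preserves positive triples is positive, because the set of pairs $u<_\ep v$ in $U$ is connected. So Theorem \ref{main} applies to it. Without continuity triples are not enough, since any injection of $\B$ into the image of a principal map $\mathbb P^1(\R)\to\B'$ preserves them.

(3) Both theorems fail if $G$ has a factor of rank one, as one may apply any increasing homeomorphism to that factor. Theorem \ref{order} also fails for maps that are merely increasing, as $u\mapsto e(\sum_i\chi_i(u))$ shows.
\end{remarks}

\end{document}
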